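\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{stmaryrd}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\let\op=\llbracket
\let\cl=\rrbracket
\def\pv#1{\ensuremath{\mathsf{#1}}}
\def\Om#1#2{\ensuremath{\overline{\Omega}_{#1}{\pv{#2}}}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}

\begin{document}

\title[Completeness of a proof scheme for pseudoidentities]
{On the completeness of a proof scheme for pseudoidentities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Almeida and Kl\'\i ma showed that their proof scheme for
  pseudoidentities is complete for hypotheses defining a locally
  finite variety or a pseudovariety of groups, of completely simple
  semigroups, or of commutative monoids, and also under a reducibility
  assumption. A short proof of these results is given. It rests on the
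  fact that, modulo provability, no clopen set separates the two sides
  of a valid pseudoidentity, and it needs only textbook properties of
  compact semigroups and profinite groups. An example shows that the
  scheme is not complete for arbitrary hypotheses, either for
  semigroups or for monoids.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Finite semigroups and monoids are usually classified into
pseudovarieties, because these correspond to natural classes of
regular languages. By Reiterman's theorem \cite{Reiterman}, every
pseudovariety can be defined by pseudoidentities. One would therefore
like to derive the consequences of a set of pseudoidentities by formal
rules, as equational logic does for identities.

Almeida and Kl\'\i ma \cite{AK18} proposed adding passage to the limit
to the rules of equational logic. Their main result is that this
scheme is complete for every set of hypotheses that defines a locally
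finite variety, a pseudovariety of groups or of completely simple
semigroups, or a pseudovariety of commutative monoids. They also gave
a criterion for completeness in terms of reducibility.

The locally finite case and the criterion have short proofs
in~\cite{AK18}. Each of the other cases is assembled there, by a
transfer theorem, from three separate results: a standard basis of
pseudoidentities is provable from the hypotheses, the scheme is
complete for that basis, and it is complete inside the pseudovariety
which the basis defines. The first is obtained from excluded finite
semigroups. The second uses reducibility theorems, which for groups
come from Ash's theorem \cite{Ash}. The third uses the structure of
relatively free profinite semigroups and of their congruences.

In this paper we give a direct proof that needs neither the transfer
theorem nor any of its three ingredients. We work in the compact
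algebra of pseudowords modulo provability, where the two sides of a
valid pseudoidentity cannot be separated by a clopen set. Thus, if two
closed sets cover the algebra, one containing the left side and the
other the right side, then they meet. One such cover settles the
completely simple case, groups included. Two covers, and the dual of
the second, settle the commutative case.

The link between completeness and separation by clopen sets is already
pointed out in \cite[Section~3]{AK18}. It is a form of Gehrke's
theorem that zero-dimensional quotients of profinite algebras are
profinite \cite[Theorem~4.3]{Gehrke}, which for semigroups follows
from a theorem of Numakura \cite{Numakura}. Profiniteness of such
quotients is studied further in~\cite{AK24}, and is noted for locally
countable pseudovarieties in~\cite{AK23}. What we add is the use of
closed covers to determine the structure of the quotient before it is
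known to be profinite.

It was conjectured in~\cite{AK18} that the scheme is always complete.
This was disproved for unary algebras in~\cite{AK24}, where the case
of semigroups was left open. We close with a counterexample for
semigroups and monoids, on which the main proof does not depend.

\section{Preliminaries}
\label{sec:prelim}

This section fixes notation and lists the facts used without proof.
General references are \cite{Almeida,RS}.

Let \pv U be a pseudovariety of algebras of a finite type. An
\emph{alphabet} is a finite nonempty set, and \Om AU denotes the free
pro-\pv U algebra on the alphabet~$A$. Its elements are called
\emph{pseudowords}. The subalgebra generated by $A$ is dense, and
every mapping from $A$ to a pro-\pv U algebra extends uniquely to a
continuous homomorphism on~\Om AU. Every clopen subset of~\Om AU is a
union of classes of the kernel of some continuous homomorphism onto a
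member of~\pv U. A \emph{pseudoidentity} $u=v$, with $u,v\in\Om AU$,
\emph{holds} in $T\in\pv U$ if $h(u)=h(v)$ for every continuous
homomorphism $h:\Om AU\to T$. We write $\op\Sigma\cl$ for the class of
members of~\pv U in which all pseudoidentities of the set $\Sigma$
hold. The pseudovarieties of all finite semigroups and of all finite
monoids are denoted \pv S and~\pv M.

Compact spaces are Hausdorff. The quotient of a compact topological
algebra by a closed congruence is a compact topological algebra. The
quotient of a profinite group by a closed normal subgroup is profinite
\cite[Section~2.2]{RZ}.

A compact semigroup $T$ has a minimum ideal $K(T)$, which is
completely simple \cite{CHK}. Its $\mathcal R$-classes are the sets
$sT$ and its $\mathcal L$-classes are the sets $Ts$, with $s\in K(T)$;
both $sT$ and $Ts$ contain~$s$. The intersections of an
$\mathcal R$-class with an $\mathcal L$-class of $K(T)$ are the sets
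$eTe$, with $e$ an idempotent of~$K(T)$, and they are compact
topological groups.

We call $t$ a \emph{factor} of $z$ in~$T$, and write $z\le t$, if
$z\in T^1tT^1$. By compactness, the factors of $z$ form a closed set.
Hence, if they form a dense set, then $z$ lies in every ideal, that
is, $z\in K(T)$. In a profinite semigroup, and so in its compact
continuous homomorphic images, the sequence $(s^{n!})_n$ converges to
an idempotent~$s^\omega$. Finite completely simple semigroups satisfy
$x^{\omega+1}=x$ and $(xy)^\omega x=x$.

\section{The proof scheme}
\label{sec:scheme}

Fix a set $\Sigma$ of \pv U-pseudoidentities. For an alphabet $A$, let
$\Sigma_0$ be the relation on \Om AU formed by the diagonal and the
pairs
$$\bigl(\mathbf t(\varphi(u),w_1,\ldots,w_n),\
\mathbf t(\varphi(v),w_1,\ldots,w_n)\bigr).$$
Here $u=v$ or $v=u$ is a member of $\Sigma$ over some alphabet $B$,
the mapping $\varphi:\Om BU\to\Om AU$ is a continuous homomorphism,
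$\mathbf t$ is a term, and $w_i\in\Om AU$. The scheme of~\cite{AK18}
enlarges $\Sigma_0$ by taking transitive and topological closures in
turn, with unions at limit ordinals, until nothing more is added. The
result $\tilde\Sigma$ is therefore the least closed transitive
relation containing~$\Sigma_0$. Its members are the pseudoidentities
over $A$ that are \emph{provable} from~$\Sigma$.

\begin{Prop}
  \label{p:basic}
  The relation $\tilde\Sigma$ is a closed congruence whose members
  hold in $\op\Sigma\cl$. Writing $S_A=\Om AU/\tilde\Sigma$, every
  mapping from an alphabet $B$ to $S_A$ extends uniquely to a
  continuous homomorphism $S_B\to S_A$.
\end{Prop}

\begin{proof}
  The relations $\Sigma_0$ are reflexive and symmetric. They are
  preserved by the mappings $x\mapsto\mathbf t(x,w_1,\ldots,w_n)$ and
  by continuous homomorphisms $\Om BU\to\Om AU$. The converse of a
  closed transitive relation is closed and transitive, and so is its
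  preimage under a continuous mapping. By minimality, the relations
  $\tilde\Sigma$ inherit all these properties; in particular, they are
  congruences. The kernel of a continuous homomorphism into a member
  of $\op\Sigma\cl$ is closed, transitive, and contains $\Sigma_0$, so
  it contains~$\tilde\Sigma$.

  A mapping $B\to S_A$ lifts to a mapping $B\to\Om AU$. This extends
  to a continuous homomorphism $\Om BU\to\Om AU$, which passes to the
  quotients. Uniqueness follows from density.
\end{proof}

We denote by $q:\Om AU\to S_A$ the quotient mapping, and write $a$ for
$q(a)$ when $a$ is a letter. By Proposition~\ref{p:basic}, we may
substitute arbitrary elements of $S_A$ for the letters. Thus
pseudowords define operations on~$S_A$, the mapping $q$ respects them,
and $S_A$ satisfies every provable pseudoidentity.

The scheme is \emph{complete for} $\Sigma$ if every pseudoidentity
that holds in $\op\Sigma\cl$ is provable from~$\Sigma$. Such a set
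$\Sigma$ is called \emph{h-strong} in~\cite{AK18}.

An \emph{implicit signature} $\sigma$ is a set of pseudowords, viewed
as operations, that includes the basic operations. For a pseudovariety
$\pv V\subseteq\pv U$, let $\pv V^\sigma$ be the variety of
$\sigma$-algebras generated by~\pv V. One says that \pv V is
\emph{$\sigma$-reducible for the equation $x=y$} if each
pseudoidentity that holds in \pv V is a limit of $\sigma$-identities
that hold in~\pv V.

The following theorem collects the main results of
\cite[Sections~5 and 7--10]{AK18}.

\begin{Thm}[Almeida and Kl\'\i ma]
  \label{t:main}
  Let $\Sigma$ be a set of \pv U-pseudoidentities and let
  $\pv V=\op\Sigma\cl$. The proof scheme is complete for $\Sigma$ in
  each of the following cases:
  \begin{enumerate}[(i)]
  \item\label{i:lf} $\Sigma$ proves a set of identities that defines a
    locally finite variety;
  \item\label{i:red} for some implicit signature $\sigma$, \pv V is
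    $\sigma$-reducible for the equation $x=y$ and $\Sigma$ proves a
    basis of identities of~$\pv V^\sigma$;
  \item\label{i:CS} \pv U is a pseudovariety of semigroups, of
    monoids, or of groups, and all members of \pv V are completely
    simple (for instance, groups);
  \item\label{i:Com} \pv U is a pseudovariety of monoids and all
    members of \pv V are commutative.
  \end{enumerate}
\end{Thm}

In the last two cases one may take $\pv U=\pv V$. The theorem thus
also says that the pseudovarieties of all finite groups, completely
simple semigroups, and commutative monoids are \emph{strong} in the
sense of~\cite{AK18}.

\section{A separation result}
\label{sec:separation}

For points $s,t$ of a topological space $X$, write $s\sim t$ if every
clopen subset of $X$ containing $s$ also contains~$t$. Continuous
mappings preserve this equivalence relation. It is trivial on
profinite spaces, and an isolated point is equivalent only to itself.
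Moreover, for closed sets $Y$ and $Z$ with $X=Y\cup Z$,
\begin{equation}
  \label{eq:cover}
  s\in Y,\quad t\in Z,\quad s\sim t
  \quad\Longrightarrow\quad Y\cap Z\ne\emptyset,
\end{equation}
since otherwise $Y$ would be a clopen set containing $s$ but not~$t$.

\begin{Lemma}
  \label{l:separation}
  If $u,v\in\Om AU$ and $u=v$ holds in $\op\Sigma\cl$, then
  $q(u)\sim q(v)$ in~$S_A$. Hence, the scheme is complete for $\Sigma$
  if $\sim$ is trivial on every~$S_A$.
\end{Lemma}

\begin{proof}
  Let $C$ be a clopen subset of $S_A$ containing $q(u)$. The clopen
  set $L=q^{-1}(C)$ is a union of classes of the kernel $\rho$ of a
  continuous homomorphism onto a member of~\pv U. It is also a union
  of $\tilde\Sigma$-classes. So it is a union of classes of the
  transitive closure $\eta$ of $\rho\cup\tilde\Sigma$, which is a
  congruence.

  Let $T=\Om AU/\eta$. Since $\rho\subseteq\eta$, the algebra $T$
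  belongs to \pv U and the projection onto $T$ is continuous. Since
  $\Sigma_0\subseteq\eta$ and every evaluation of variables in $T$
  lifts to \Om AU, the algebra $T$ satisfies~$\Sigma$. Thus $T$
  satisfies $u=v$, which gives $(u,v)\in\eta$ and $v\in L$.
\end{proof}

\section{Local finiteness and reducibility}
\label{sec:locfin}

The first two cases of the theorem follow at once. The argument for
the second is essentially that of \cite[Section~7]{AK18}.

\begin{proof}[Proof of Theorem~\ref{t:main}(\ref{i:lf})]
  The algebra $S_A$ satisfies the given identities, so its subalgebra
  generated by the letters is finite. That subalgebra is dense. Hence
  $S_A$ is finite and discrete, and Lemma~\ref{l:separation} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(\ref{i:red})]
  The $\sigma$-algebra $S_A$ satisfies the given basis, so it belongs
  to~$\pv V^\sigma$. Hence $\tilde\Sigma$ contains all
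  $\sigma$-identities over $A$ that hold in~\pv V. Being closed, it
  also contains their limits.
\end{proof}

\section{Groups and monogenic semigroups}
\label{sec:groups}

If \pv U is a pseudovariety of groups, then $S_A$ is the quotient of a
profinite group by a closed normal subgroup. It is therefore
profinite, and Lemma~\ref{l:separation} gives completeness. From now
on, \pv U is a pseudovariety of semigroups or of monoids. The same
argument then applies to the groups in the minimum ideal.

\begin{Lemma}
  \label{l:group}
  Let $h:P\to T$ be a continuous homomorphism from a profinite
  semigroup onto a compact semigroup, and let $e$ be an idempotent
  of~$K(T)$. If $s,t\in eTe$ and $s\sim t$ in $T$, then $s=t$.
\end{Lemma}

\begin{proof}
  The set $h(K(P))$ is an ideal of $T$, so $e=h(p)$ for some
  $p\in K(P)$. The idempotent $f=p^\omega$ also lies in $K(P)$ and
  maps to~$e$. Thus $eTe=h(fPf)$ is a continuous homomorphic image of
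  a profinite group, and is profinite. The mapping $x\mapsto exe$ from
  $T$ to $eTe$ is continuous and fixes $s$ and~$t$. Hence $s\sim t$
  in~$eTe$, and so $s=t$.
\end{proof}

For $a\in A$, let $M_a$ be the closed subsemigroup (or submonoid,
according to the type) of $S_A$ generated by~$a$. The next proof
follows the classical description of monogenic compact semigroups
\cite{Hewitt}.

\begin{Lemma}
  \label{l:monogenic}
  On the space $M_a$, the relation $\sim$ is trivial.
\end{Lemma}

\begin{proof}
  Write $M=M_a$. For $n\ge1$, the closed set $a^nM$ contains all but
  finitely many powers of~$a$. Its complement is therefore a finite
  open set, which consists of isolated points. So a point that is not
  isolated has every power of $a$ as a factor, and lies in~$K(M)$. As
  $M$ is commutative, $K(M)$ is a group. As $M$ is the image of the
  profinite semigroup $q^{-1}(M)$, Lemma~\ref{l:group} shows that
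  equivalent points of $K(M)$ are equal.
\end{proof}

\section{The completely simple case}
\label{sec:CS}

In this section and the next we use \eqref{eq:cover} in~$S_A$. By
density, two closed sets cover $S_A$ as soon as every word lies in one
of them.

\begin{proof}[Proof of Theorem~\ref{t:main}(\ref{i:CS})]
  We show that $\sim$ is trivial on $S=S_A$. By
  Lemma~\ref{l:monogenic}, we may assume that $A$ contains distinct
  letters $a$ and~$b$. Lemma~\ref{l:separation} gives
  $a\sim a^{\omega+1}$ and $a\sim(ab)^\omega a$.

  Substituting $a$ for every letter maps $S$ continuously to~$M_a$. So
  $a\sim a^{\omega+1}$ in~$M_a$, and $a=a^{\omega+1}$ by
  Lemma~\ref{l:monogenic}. Every power of $a$ is then a factor of $a$
  in~$M_a$, whence $a\in K(M_a)$.

  The closed sets
  $$M_a\quad\text{and}\quad I=\bigcup_{c\in A\setminus\{a\}}S^1cS^1$$
  cover $S$ and contain $a$ and $(ab)^\omega a$, respectively.
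  By~\eqref{eq:cover}, they meet. Their intersection is an ideal
  of~$M_a$, so $a\in I$. Given $s,t\in S$, substitute $s$ for $a$ and
  $t$ for all other letters to get $s\in S^1tS^1$. Hence $S=K(S)$.

  The closed sets $cS$, with $c\in A$, are now $\mathcal R$-classes,
  and they cover~$S$. (In the monoid case $S=1S1$ is a group, and each
  of them is all of~$S$.) Being finite in number, the
  $\mathcal R$-classes are clopen. Dually, so are the
  $\mathcal L$-classes. Thus equivalent points of $S$ lie in the same
  group $eSe$, and they are equal by Lemma~\ref{l:group}.
\end{proof}

\section{The commutative case}
\label{sec:Com}

The main point is to prove commutativity itself. The covers below take
the place of the excluded monoids of \cite[Section~10]{AK18}. The
middle step is the classical argument for intra-regular semigroups
\cite[Section~4.1]{CP}.

\begin{Prop}
  \label{p:Com}
  If \pv U is a pseudovariety of monoids and $xy=yx$ holds
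  in~$\op\Sigma\cl$, then $xy=yx$ is provable from~$\Sigma$.
\end{Prop}

\begin{proof}
  Let $S=S_{\{a,b\}}$. By Lemma~\ref{l:separation}, we have
  $ab\sim ba$. Suppose that $ab\ne ba$. The closed sets
  $$\{ab\}\quad\text{and}\quad\{1,a,b,ba\}\cup SaSaS\cup SbSbS$$
  cover $S$, so they meet by~\eqref{eq:cover}. Hence $ab$ belongs to
  $\{1,b\}\cup SaSaS$ or to $\{1,a\}\cup SbSbS$. Let $s\in S$.
  Substitute $(s,1)$ for $(a,b)$ in the first case, and $(1,s)$ in the
  second. The image of this substitution is the closed submonoid
  generated by~$s$, which is commutative. We obtain $s=1$ or
  $s\in s^2S$. Thus $s\le s^2$ for every $s\in S$.

  It follows that $st\le stst\le ts$ for all $s,t\in S$. If $z\le s$
  and $z\le t$, then $z^2\le tms$ for some $m\in S$, and so
  $$z\le z^2\le(tm)s\le s(tm)\le st.$$
  The factors of any element $z$ therefore form a submonoid. For
  $z=ab$ and for $z=ba$, this submonoid contains $a$ and $b$, so it is
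  dense. Hence $ab$ and $ba$ lie in~$K(S)$.

  The closed sets
  $$aS\quad\text{and}\quad\{1\}\cup bS$$
  also cover $S$, and they contain $ab$ and $ba$, respectively. So
  they meet. Since $1\in aS$ implies $b\in aS$, we get
  $aS\cap bS\ne\emptyset$. By substitution, $sS\cap tS\ne\emptyset$
  for all $s,t\in S$. Thus $K(S)$ has a single $\mathcal R$-class and,
  dually, a single $\mathcal L$-class. So $K(S)$ is a group, and
  Lemma~\ref{l:group} gives $ab=ba$, a contradiction.
\end{proof}

It remains to look at one letter at a time, as is also done
in~\cite{AK18}.

\begin{proof}[Proof of Theorem~\ref{t:main}(\ref{i:Com})]
  By Proposition~\ref{p:Com}, the monoid $S_A$ is commutative. For
  $a\in A$, let $\pi_a:S_A\to M_a$ be the substitution that fixes $a$
  and sends the other letters to~$1$. The continuous endomorphism
  $s\mapsto\prod_{a\in A}\pi_a(s)$ fixes every letter, so it is the
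  identity. If $s\sim t$, then $\pi_a(s)=\pi_a(t)$ for every $a$ by
  Lemma~\ref{l:monogenic}, and therefore $s=t$. Now apply
  Lemma~\ref{l:separation}.
\end{proof}

This completes the proof of Theorem~\ref{t:main}.

\section{An example of incompleteness}
\label{sec:example}

We now show that some restriction on $\Sigma$ is needed. As
in~\cite{AK24}, we use a continuous mapping from the Cantor set onto
the unit interval. The new point is to encode the Cantor set by
pseudowords in such a way that substitutions produce no further
identifications among them.

Let $\mathbb Z_2$ be the ring of $2$-adic integers. Define a
continuous surjection $f:\mathbb Z_2\to[0,1]$ by
$$f\Bigl(\sum_{n\ge0}d_n2^n\Bigr)=\sum_{n\ge0}d_n2^{-n-1}
\qquad(d_n\in\{0,1\}).$$
For a profinite integer $\alpha\in\hat{\mathbb Z}$, let $\bar\alpha$
be its image in~$\mathbb Z_2$. Let $y^{\omega+\alpha}$ be the
$\alpha$th power of $y^{\omega+1}$ in the procyclic group that the
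latter generates. The pseudoword
$$u_\alpha=x\,y^{\omega+\alpha}\,x\,y^{\omega-\alpha}\,x\,y\,x$$
over $A=\{x,y\}$ depends continuously on~$\alpha$.

\begin{Thm}
  \label{t:example}
  Let \pv U be \pv S or \pv M, and let
  $$\Sigma=\{u_\alpha=u_\beta:\ \alpha,\beta\in\hat{\mathbb Z},\
  f(\bar\alpha)=f(\bar\beta)\}.$$
  Then $u_0=u_1$ holds in $\op\Sigma\cl$ but is not provable
  from~$\Sigma$.
\end{Thm}

\begin{proof}
  Let $h$ be a continuous homomorphism from \Om AU to a member
  of~$\op\Sigma\cl$. The continuous function
  $\alpha\mapsto h(u_\alpha)$ is constant on the fibers of the
  quotient mapping $\alpha\mapsto f(\bar\alpha)$. It thus induces a
  continuous function from $[0,1]$ to a finite discrete space, which
  must be constant. Hence $u_0=u_1$ holds in~$\op\Sigma\cl$.

  Let $T$ consist of a zero $\bot$ and all tuples over $\mathbb Z_2$
  of lengths $1$ to~$5$, with the disjoint union topology. Put
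  $$(r_0,\ldots,r_k)(s_0,\ldots,s_\ell)
  =(r_0,\ldots,r_{k-1},\,r_k+s_0,\,s_1,\ldots,s_\ell)$$
  if $k+\ell\le4$, and let the product be $\bot$ otherwise. This is a
  compact monoid, and reducing entries modulo $2^n$ shows that it is
  profinite. For $\lambda,\mu,\delta,\gamma,r\in\mathbb Z_2$, write
  $$[\lambda,\mu,\delta,\gamma;r]
  =(\lambda,\ \delta+\gamma r,\ \delta-\gamma r,\ \delta+\gamma,\ \mu).$$
  Let $\equiv$ be the relation on $T$ formed by the diagonal and the
  pairs
  $$[\lambda,\mu,\delta,\gamma;r]\equiv[\lambda,\mu,\delta,\gamma;r']
  \quad\text{with }f(r)=f(r').$$
  It is symmetric and, by compactness, closed. Since $\mathbb Z_2$ is
  an integral domain of characteristic zero, the tuple
  $[\lambda,\mu,\delta,\gamma;r]$ determines $\lambda$, $\mu$,
  $\delta$ and~$\gamma$. It determines $r$ if $\gamma\ne0$, and does
  not depend on $r$ if $\gamma=0$. So $\equiv$ is transitive.
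  Multiplying such a tuple by an element of $T$ either gives $\bot$ or
  only translates $\lambda$ or~$\mu$, in a way that does not depend
  on~$r$. Hence $\equiv$ is a closed congruence.

  Let $g:\Om AU\to T$ be any continuous homomorphism. If $g(y)$ is not
  a tuple of length~$1$, then $g(y)^5=\bot$ and $g(u_\alpha)=\bot$ for
  all~$\alpha$. If $g(y)=(\gamma)$, then
  $$g(u_\alpha)=
  \begin{cases}
    (4\lambda+\gamma)&\text{if }g(x)=(\lambda),\\
    {}[\lambda,\mu,\lambda+\mu,\gamma;\bar\alpha]
      &\text{if }g(x)=(\lambda,\mu),\\
    \bot&\text{otherwise.}
  \end{cases}$$
  In all cases, $g(u_\alpha)\equiv g(u_\beta)$ whenever
  $u_\alpha=u_\beta$ belongs to~$\Sigma$. The same applies to
  $g\circ\varphi$ for each continuous endomorphism $\varphi$
  of~\Om AU. So the preimage of $\equiv$ under $g$ is a closed
  congruence containing $\Sigma_0$, and hence~$\tilde\Sigma$.

  Now choose $g(x)=(0,0)$ and $g(y)=(1)$. Then $g(u_0)=[0,0,0,1;0]$
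  and $g(u_1)=[0,0,0,1;1]$. These are not related by~$\equiv$, because
  $f(0)\ne f(1)$. Therefore $(u_0,u_1)\notin\tilde\Sigma$.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

For groups, completely simple semigroups and commutative monoids,
completeness does not depend on reducibility. The three ingredients
from which each of these cases is assembled in~\cite{AK18} are all
instances of Theorem~\ref{t:main}(\ref{i:CS}) or~(\ref{i:Com}). We
have not revisited the applications of part~(\ref{i:red}) to
particular bases, such as $x^{\omega+1}=x^\omega$. Checking its
hypothesis in those examples relies on the results quoted
in~\cite{AK18}.

Theorem~\ref{t:example} disproves the conjecture of~\cite{AK18} for
semigroups and for monoids. By Lemma~\ref{l:separation}, it also
provides a fully invariant closed congruence on a two-generated free
profinite semigroup whose quotient is not profinite. This answers the
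question left open in \cite[Section~4]{AK24}. Our example uses an
infinite procyclic group, so it does not decide whether the scheme is
complete for all sets defining pseudovarieties of aperiodic
semigroups.

\begin{thebibliography}{99}

\bibitem{Almeida}
J.~Almeida, \emph{Finite semigroups and universal algebra}, World
Scientific, Singapore, 1995.

\bibitem{AK18}
J.~Almeida and O.~Kl\'\i ma, \emph{Towards a pseudoequational proof
theory}, Port. Math. \textbf{75} (2018), 79--119. Section numbers
refer to arXiv:1708.09681.

\bibitem{AK23}
J.~Almeida and O.~Kl\'\i ma, \emph{Locally countable pseudovarieties},
Publ. Mat. \textbf{67} (2023), 127--172.

\bibitem{AK24}
J.~Almeida and O.~Kl\'\i ma, \emph{Profinite congruences and unary
algebras}, J. Mult.-Valued Logic Soft Comput. \textbf{42} (2024),
265--297. Section numbers refer to arXiv:2003.00509.

\bibitem{Ash}
C.~J. Ash, \emph{Inevitable graphs: a proof of the type II conjecture
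and some related decision procedures}, Internat. J. Algebra Comput.
\textbf{1} (1991), 127--146.

\bibitem{CHK}
J.~H. Carruth, J.~A. Hildebrant, and R.~J. Koch, \emph{The theory of
topological semigroups}, Marcel Dekker, New York, 1983.

\bibitem{CP}
A.~H. Clifford and G.~B. Preston, \emph{The algebraic theory of
semigroups}, vol.~I, Amer. Math. Soc., Providence, RI, 1961.

\bibitem{Gehrke}
M.~Gehrke, \emph{Stone duality, topological algebra, and recognition},
J. Pure Appl. Algebra \textbf{220} (2016), 2711--2747.

\bibitem{Hewitt}
E.~Hewitt, \emph{Compact monothetic semigroups}, Duke Math. J.
\textbf{23} (1956), 447--457.

\bibitem{Numakura}
K.~Numakura, \emph{Theorems on compact totally disconnected semigroups
and lattices}, Proc. Amer. Math. Soc. \textbf{8} (1957), 623--626.

\bibitem{Reiterman}
J.~Reiterman, \emph{The Birkhoff theorem for finite algebras}, Algebra
Universalis \textbf{14} (1982), 1--10.

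\bibitem{RS}
J.~Rhodes and B.~Steinberg, \emph{The $q$-theory of finite
semigroups}, Springer, New York, 2009.

\bibitem{RZ}
L.~Ribes and P.~Zalesskii, \emph{Profinite groups}, second ed.,
Springer, Berlin, 2010.

\end{thebibliography}

\end{document}
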